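\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{openq}[theorem]{Open Question}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{coroB}{Corollary B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\newtheorem*{coroE}{Corollary E}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dH}{d_{\mathcal{H}}}
\newcommand{\V}{\textup{V}}
\newcommand{\Val}{\textup{Val}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
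\DeclareMathOperator{\aff}{aff}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\begin{center}
{\LARGE\bfseries Strict monotonicity and metrics from valuations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Cutler and Deaton attach a pseudometric $D_\phi$ to each continuous, translation-invariant valuation $\phi$ on $\K^n$, and give four sufficient conditions for it to be a metric. We replace these with one necessary and sufficient condition, strict monotonicity, on the whole closed cone generated by mixed volumes. This holds in every dimension and includes lower-dimensional sets. On convex bodies in dimension $n\le 4$, the characterization holds, up to sign, for all $\phi$. Whenever $D_\phi$ is a metric, it induces the Hausdorff topology. For a mixed volume of degree $j$, we also determine $D_\phi$ up to a factor of $3j$. Whether strict monotonicity suffices for every valuation in every dimension is left open.
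\end{abstract}

\tableofcontents

\section{Introduction}

The space $\K^n$ of nonempty compact convex subsets of $\R^n$ carries several natural distances. Besides the \emph{Hausdorff distance}
$$\dH(K,L)=\max_{u\in S^{n-1}}|h_K(u)-h_L(u)|,$$
there are two classical ones built from valuations. Volume gives the symmetric difference metric $\vol(K\,\triangle\,L)$ on convex bodies \cite{SW}. Mean width gives Florian's metric \cite{Flo}, a special case of the \emph{deviation}
$$\rho_\phi(K,L):=2\phi(K\vee L)-\phi(K)-\phi(L),\qquad K\vee L:=\conv(K\cup L).$$
For the intermediate intrinsic volumes, the obvious analogs of both formulas violate the triangle inequality \cite{Flo,BHK}. Besau and Hoehner \cite{BH} obtained metrics by averaging symmetric differences of projections instead. Cutler and Deaton \cite{CD} then gave a construction that applies to the whole space $\Val$ of continuous, translation-invariant valuations.

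\begin{defn}[\cite{CD}]
A \emph{chain} from $K$ to $L$ is a sequence $\mathbf K=(K_0,\dots,K_N)$ in $\K^n$ with $K_0=K$ and $K_N=L$, in which any two consecutive members are nested. For $\phi\in\Val$, its \emph{length} is
$$\ell_\phi(\mathbf K):=\sum_{i=1}^N|\phi(K_i)-\phi(K_{i-1})|.$$
The pseudometric $D_\phi(K,L)$ is the infimum of the lengths of all chains from $K$ to $L$.
\end{defn}

Write $\K^n_k$ for the sets of dimension at least $k$, so that $\K^n_n$ consists of the convex bodies, and write $\phi_j$ for the $j$-homogeneous component of $\phi$. The main theorem of \cite{CD}, their Theorem A, shows that for monotone $\phi$ the pseudometric $D_\phi$ is a metric in four situations:
\begin{itemize}
\item on $\K^n_n$, if $\phi_n\ne0$;
\item on $\K^n$, if the measure representing $\phi_1$ has full support;
\item on $\K^n_k$, if $\phi$ is smooth and even, with nonnegative Crofton densities and a strictly positive one in degree $k$;
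\item on $\K^n$, if $\phi=\vol(G+\cdot)$ with $G\in\K^n_n$.
\end{itemize}
In each case $D_\phi$ is bounded below by a known $L^1$-type metric. These conditions leave out most mixed volumes $\V(\cdot[j],C_1,\dots,C_{n-j})$ of degree $2\le j\le n-1$, and they suggest two questions:
\begin{enumerate}[label=(\arabic*)]
\item for exactly which $\phi$ is $D_\phi$ a metric, and
\item can $D_\phi$ be computed, at least up to constants?
\end{enumerate}

Call $\phi$ \emph{strictly monotone on $\K^n_k$} if $\phi(K)<\phi(L)$ whenever $K\subsetneq L$ both lie in $\K^n_k$. This says that each single step of a chain has positive length. The difficulty in (1) is to exclude chains with very many steps and arbitrarily small total length. We do so for the following class, which is closely related to the positive cones of Dang and Xiao \cite{DX}.

\begin{defn}
Let $\M\subseteq\Val$ be the closed convex cone generated by the real constants and the mixed volumes $\V(\cdot[j],C_1,\dots,C_{n-j})$, where $1\le j\le n$ and $C_1,\dots,C_{n-j}\in\K^n$.
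\end{defn}

Our main result is proved in Section \ref{sec:metric}.

\begin{theoremA}
Let $\phi\in\Val$ and $k\in\{0,\dots,n\}$.
\begin{enumerate}[label=(\roman*)]
\item If $D_\phi$ is a metric on $\K^n_k$, then $\phi$ or $-\phi$ is strictly monotone on $\K^n_k$, and $D_\phi$ induces the Hausdorff topology there.
\item If $\phi\in\M$ is strictly monotone on $\K^n_k$, then $D_\phi$ is a metric on $\K^n_k$.
\item If $\phi$ is strictly monotone on $\K^n_n$ and $\phi_j\in\M$ for $3\le j\le n-2$, then $D_\phi$ is a metric on $\K^n_n$.
\end{enumerate}
\end{theoremA}

Part (ii) contains all four cases of \cite[Theorem A]{CD}. For the first two, apply it to $\phi_n$ or $\phi_1$ and use $D_\phi\ge D_{\phi_j}$. For the last two, apply it to $\phi$ itself. Part (i) shows that the topological equivalences obtained case by case in \cite[Section 6]{CD} need no hypothesis beyond metricity. In low dimensions, no assumption on $\phi$ remains.

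\begin{coroB}
Let $\phi\in\Val$, and suppose that $n\le3$ and $0\le k\le n$, or that $n=k=4$. Then $D_\phi$ is a metric on $\K^n_k$ if and only if $\phi$ or $-\phi$ is strictly monotone on $\K^n_k$.
\end{coroB}

After collecting background in Section \ref{sec:back}, we take up question (2) in Section \ref{sec:mixed}. By \cite[Theorem C]{CD}, the identity $D_\phi=\rho_\phi$ fails for monotone $\phi$ as soon as there is a nonzero component of degree at least two. Nevertheless, $\rho_\phi$ gives the right order of magnitude.

\begin{theoremC}
Let $K,L\in\K^n$.
\begin{enumerate}[label=(\roman*)]
\item If $\phi=\V(\cdot[j],C_1,\dots,C_{n-j})$ with $2\le j\le n$, then
$$\frac1{3j}\min\{\rho_\phi(K,L),\phi(K)+\phi(L)\}\le D_\phi(K,L)\le\min\{\rho_\phi(K,L),\phi(K)+\phi(L)\}.$$
\item If $\phi\in\M$ and $K\vee L$ lies in a translate of $\lambda K$, where $\lambda\ge1$, then
$$D_\phi(K,L)\le\rho_\phi(K,L)\le 6n\lambda^nD_\phi(K,L).$$
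\end{enumerate}
\end{theoremC}

The constant in (i) depends neither on $n$ nor on the $C_i$. In particular, (i) applies to the intrinsic volumes $\V_2,\dots,\V_n$.

In Section \ref{sec:null} we determine which pairs of convex bodies lie at distance zero. Let $B$ be the unit ball. For monotone $\phi\in\Val$ there is a finite nonnegative measure $\mu_\phi$ on $S^{n-1}$ with
\begin{equation}\label{eq:mu}
\frac{d}{dt}\Big|_{t=0^+}\phi(B+tK)=\int_{S^{n-1}}h_K\,d\mu_\phi\quad\text{for all }K\in\K^n,
\end{equation}
and we put $\Sigma_\phi:=\supp\mu_\phi$.

\begin{theoremD}
Let $\phi\in\Val$ be monotone, and let $K,L\in\K^n_n$.
\begin{enumerate}[label=(\roman*)]
\item We have $\rho_\phi(K,L)=0$ if and only if $h_K=h_L$ on $\Sigma_\phi$. Hence $\phi$ is strictly monotone on $\K^n_n$ if and only if $\Sigma_\phi=S^{n-1}$.
\item If $\phi_j\in\M$ for $3\le j\le n-2$, then $D_\phi(K,L)=0$ if and only if $h_K=h_L$ on $\Sigma_\phi$.
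\end{enumerate}
\end{theoremD}

Finally, in Section \ref{sec:app} we consider the distance function
$$d_G:=\sum_{j=1}^n\rho_{\V(\cdot[j],G[n-j])}$$
of \cite{ABC}, defined on the convex subsets of a body $G$. When $G$ is the unit simplex, it is a quasimetric by results from pluripotential theory \cite{DDL,ABC}. Theorem C gives more, for every $G$.

\begin{coroE}
Let $G\in\K^n_n$, and let $K_0,\dots,K_N\in\K^n$ be subsets of $G$. Then
$$d_G(K_0,K_N)\le 6n4^n\sum_{i=1}^Nd_G(K_{i-1},K_i).$$
\end{coroE}

Our lower bounds compare a chain with a minimum of support functions, which need not be convex. This idea is modeled on Darvas's formula for the $d_1$ metric \cite{Dar} and on the diamond inequality of Darvas, Di Nezza and Lu \cite{DDL}. The estimates in \cite{DDL} for the metric on singularity types are a complex counterpart of Theorem C. For mixed volumes, we give meaning to the minimum through the toric dictionary of Teissier and Khovanskii. In degree two a direct argument is available, and it applies to every monotone valuation.

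\section{Background on valuations and chains}\label{sec:back}

\subsection{Polarization and monotonicity}

The space $\Val$ carries the topology of uniform convergence on bounded subsets of $\K^n$. We call $\phi$ \emph{monotone} if it is increasing under inclusion on $\K^n$. The empty set plays no role here, as constants do not affect $D_\phi$. By continuity, strict monotonicity on some $\K^n_k$ implies monotonicity.

By McMullen's theory \cite[Section 6.3]{Sch}, we have $\Val=\bigoplus_{j=0}^n\Val_j$, where $\Val_j$ consists of the $j$-homogeneous valuations. Each $\phi\in\Val_j$ has a continuous, symmetric, Minkowski multilinear polarization $\phi(K_1,\dots,K_j)$. We identify sets with their support functions, and extend the polarization multilinearly to
$$\F:=\{h_K-h_L:K,L\in\K^n\}.$$
This space is dense in $C(S^{n-1})$ and closed under pointwise maxima and minima, and it contains $1=h_B$. We write $f_+:=\max\{f,0\}$.

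\begin{prop}\label{prop:known}
Let $\phi\in\Val$ be monotone. Then each $\phi_j$ is monotone \textup{\cite[Theorem 2.12]{BF}}. Moreover, $\phi_1$, $\phi_{n-1}$ and $\phi_n$ lie in $\M$: when their degrees are positive, they are nonnegative multiples of mixed volumes, by theorems of Firey \textup{\cite{Fir}}, McMullen \textup{\cite{McM}} and Hadwiger \textup{\cite{Had}}, respectively.
\end{prop}

The next lemma is standard for mixed volumes, and the usual proof carries over.

\begin{lemma}\label{lem:pol}
Let $\phi\in\Val_j$ be monotone, with $j\ge1$, and let $M_1,\dots,M_{j-1}\in\K^n$.
\begin{enumerate}[label=(\roman*)]
\item For $1\le i\le j$, the map $K\mapsto\phi(K[i],M_1,\dots,M_{j-i})$ is a monotone element of $\Val_i$.
\item There is a finite nonnegative measure $\mu(M_1,\dots,M_{j-1})$ on $S^{n-1}$, with barycenter $0$, such that
$$\phi(f,M_1,\dots,M_{j-1})=\int f\,d\mu(M_1,\dots,M_{j-1})\quad\text{for all }f\in\F.$$
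Its support lies in that of $\mu(B[j-1])$.
\end{enumerate}
\end{lemma}

\begin{proof}
The valuation $K\mapsto\phi(K+M_1)$ is monotone, and its component of degree $j-1$ is $j\phi(K[j-1],M_1)$. Proposition \ref{prop:known} and induction give (i). The functional in (ii) is therefore positive, and the Riesz theorem provides the measure. Its barycenter vanishes by translation invariance.

If each $h_{M_i}$ is $C^2$, then each $M_i$ is a Minkowski summand of $RB$ for large $R$. Multilinearity and positivity then give $\mu(M_1,\dots,M_{j-1})\le R^{j-1}\mu(B[j-1])$. The measures depend weakly continuously on the $M_i$, so the inclusion of supports follows in general by approximation.
\end{proof}

For such $\phi$, equation \eqref{eq:mu} holds with $\mu_\phi=j\mu(B[j-1])$, and $\phi(f_1,\dots,f_j)$ depends only on the restrictions of the $f_i$ to $\Sigma_\phi$. For general monotone $\phi$, we have $\Sigma_\phi=\bigcup_{j\ge1}\Sigma_{\phi_j}$, and $\phi(K)$ depends only on the restriction of $h_K$ to $\Sigma_\phi$.

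\subsection{The cone generated by mixed volumes}

Let $\E_j$ be the closure in $\Val$ of the set of valuations $\xi=c\,\V(\cdot[j],C_1,\dots,C_{n-j})$ with $c>0$ and $\xi(B)=1$. Put $\E:=\E_1\cup\dots\cup\E_n$. Each $\xi\in\E_j$ satisfies $|\xi(K)-\xi(L)|\le jR^{j-1}\dH(K,L)$ for $K,L\subseteq RB$, so $\E$ is compact by Arzel\`a--Ascoli.

If $\phi\in\M$, then $\phi-\phi_0$ is a limit of nonnegative combinations of elements of $\E$, whose total weights tend to $\phi(B)-\phi_0$. By weak compactness, there is a finite nonnegative measure $\sigma$ on $\E$ with $\phi=\phi_0+\int\xi\,d\sigma(\xi)$. Every $\xi$ is monotone, so
\begin{equation}\label{eq:int}
\ell_\phi=\int_\E\ell_\xi\,d\sigma(\xi)\qquad\text{and}\qquad\rho_\phi=\int_\E\rho_\xi\,d\sigma(\xi).
\end{equation}

\subsection{Stopping a chain}

We recall from \cite[Section 3]{CD} that $D_\phi$ is Hausdorff continuous and that $D_\phi(K,L)\ge|\phi(K)-\phi(L)|$, with equality for nested sets. For monotone $\phi$, the chain $(K,K\vee L,L)$ gives $D_\phi\le\rho_\phi$. Also $\ell_\phi=\sum_j\ell_{\phi_j}$, and so $D_\phi\ge D_{\phi_j}$.

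Joining consecutive members of a chain by $t\mapsto(1-t)K_{i-1}+tK_i$ gives a Hausdorff continuous path. Inserting a point of this path into the chain does not change its length for any monotone valuation. We may therefore \emph{stop} a chain at any point of its path without increasing its length.

\begin{lemma}\label{lem:stop}
Let $\mathbf K^1,\mathbf K^2,\dots$ be chains from $K$ to $L$, and let $0<\epsilon<\dH(K,L)$. Then there are a set $L'$ with $\dH(K,L')=\epsilon$ and chains $\mathbf L^m$ from $K$ to $L'$ such that
\begin{enumerate}[label=(\roman*)]
\item every member of $\mathbf L^m$ is within Hausdorff distance $\epsilon$ of $K$, and
\item $\ell_\psi(\mathbf L^m)\to0$ for every monotone $\psi\in\Val$ with $\ell_\psi(\mathbf K^m)\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Stop $\mathbf K^m$ when its path first reaches distance $\epsilon$ from $K$, say at $L_m$. By Blaschke's selection theorem, we may pass to a subsequence with $L_m\to L'$. Now append the two sets $L_m\vee L'$ and $L'$.
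\end{proof}

\section{$D_\phi$ for mixed volumes}\label{sec:mixed}

\subsection{An inequality from linear series}

We use three facts about a smooth irreducible complex projective variety $X$ of dimension $j$. They are Corollary 1.4.41, Theorem 1.6.1 and Theorem 11.4.4 of \cite{Laz}.
\begin{itemize}
\item \emph{Asymptotic Riemann--Roch.} If $A$ is nef, then $h^0(X,mA)=A^jm^j/j!+O(m^{j-1})$.
\item \emph{Khovanskii--Teissier.} If $A$ and $\Theta$ are nef, then $(\Theta^{j-1}\cdot A)^j\ge(\Theta^j)^{j-1}A^j$.
\item \emph{Fujita approximation.} Suppose that $0<y<\limsup_m j!\,h^0(X,mA)/m^j$. Then there is a projective birational morphism $\pi:X'\to X$ with $\pi^*A\equiv\Theta+E$, where $\Theta$ is an ample class, $E$ is an effective class, and $\Theta^j>y$.
\end{itemize}

\begin{prop}\label{prop:key}
Let $\phi=\V(\cdot[j],C_1,\dots,C_{n-j})$, with $1\le j\le n$. Suppose that $K$ and $L$ are joined by a chain of length $\ell<s:=\phi(K)+\phi(L)$. Then
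\begin{equation}\label{eq:key}
\phi(K\vee L)\Big(\frac{s-\ell}2\Big)^{j-1}\le\Big(\frac{s+\ell}2\Big)^j.
\end{equation}
\end{prop}

\begin{proof}
Let the chain be $(K_0,\dots,K_N)$.

\emph{Step 1: reduction to lattice polytopes.} The map
$$M\mapsto\conv\big((M+\tfrac{\sqrt n}{q}B)\cap\tfrac1q\mathbb Z^n\big)$$
preserves inclusions. Its values are full-dimensional polytopes, which converge to $M$ as $q\to\infty$. By continuity and scaling, we may thus assume that all the $K_i$ and $C_i$ are full-dimensional lattice polytopes. We also replace $\phi$ by $n!\,\phi$, which does not affect \eqref{eq:key}.

\emph{Step 2: passage to divisors.} Choose a smooth projective fan on whose cones the support functions of the $K_i$, the $C_i$ and $K\vee L$ are linear. Let $Y$ be its toric variety, and let $Y_v$ be the invariant divisor of a primitive ray generator $v$. Each of our polytopes $P$ gives a base point free divisor $T_P:=\sum_vh_P(v)Y_v$, and
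$$T_{P_1}\cdots T_{P_n}=n!\,\V(P_1,\dots,P_n);$$
see \cite[Sections 3.4 and 5.4]{Ful}.

Let $X$ be the intersection of general members of $|T_{C_1}|,\dots,|T_{C_{n-j}}|$. Since $C_i$ is full-dimensional, the morphism defined by $|T_{C_i}|$ has finite fibers on the torus. At each stage it therefore maps the variety being cut onto a variety of dimension at least two. By Bertini's theorems (see \cite[Theorem 3.3.1]{Laz}), $X$ is smooth and irreducible of dimension $j$, and it meets the torus. The restrictions $Y_v|_X$ are thus effective divisors. The divisors $A_P:=T_P|_X$ are nef, with
$$A_P^j=\phi(P),\qquad\text{and}\qquad A_P\le A_{P'}\quad\text{if }P\subseteq P'.$$

Put $A_\wedge:=A_K+A_L-A_{K\vee L}$. The functions $h_K$, $h_L$ and $\max\{h_K,h_L\}$ are linear on each cone, so $h_K-h_L$ does not change sign on any cone. Hence $T_{K\vee L}-T_L$ and $T_{K\vee L}-T_K$ are effective with disjoint supports. The same holds for their restrictions $A_K-A_\wedge$ and $A_L-A_\wedge$. It follows that $A_\wedge$ is the coefficientwise minimum of $A_K$ and $A_L$.

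\emph{Step 3: counting sections.} Regard $W_i:=H^0(X,mA_{K_i})$ as a subspace of the function field $\mathbb C(X)$. Consecutive $W_i$ are nested, and $W_0\cap W_N=H^0(X,mA_\wedge)$. Any three finite-dimensional subspaces satisfy
$$\dim U/(U\cap W)\le\dim U/(U\cap U')+\dim U'/(U'\cap W).$$
Applying this along the chain in both directions, and adding, we get
$$\dim W_0+\dim W_N-2h^0(X,mA_\wedge)\le\sum_{i=1}^N|\dim W_i-\dim W_{i-1}|.$$
Asymptotic Riemann--Roch now gives $\limsup_m j!\,h^0(X,mA_\wedge)/m^j\ge(s-\ell)/2$.

\emph{Step 4: intersection numbers.} Let $0<y<(s-\ell)/2$, and take a Fujita approximation $\pi^*A_\wedge\equiv\Theta+E$ with $\Theta^j>y$. The class $\pi^*A_K-\Theta$ is effective, and both its terms are nef. Replacing one factor at a time gives $\Theta^{j-1}\cdot\pi^*A_K\le A_K^j$, and similarly for $L$. Also $\Theta^{j-1}\cdot\pi^*A_\wedge\ge\Theta^j>y$. Hence
$$\Theta^{j-1}\cdot\pi^*A_{K\vee L}=\Theta^{j-1}\cdot\pi^*(A_K+A_L-A_\wedge)\le s-y.$$
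By the Khovanskii--Teissier inequality, $y^{j-1}\phi(K\vee L)\le(s-y)^j$. Letting $y\to(s-\ell)/2$ proves \eqref{eq:key}.
\end{proof}

\subsection{Comparison with the deviation}

\begin{lemma}\label{lem:min}
If $\xi\in\E_j$ and $\mathbf K$ is a chain from $K$ to $L$, then
$$\min\{\rho_\xi(K,L),\xi(K)+\xi(L)\}\le3j\,\ell_\xi(\mathbf K).$$
\end{lemma}

\begin{proof}
Both sides are continuous in $\xi$, so we may assume that $\xi$ is a multiple of a mixed volume. Put $s:=\xi(K)+\xi(L)$ and $\ell:=\ell_\xi(\mathbf K)$. There is nothing to prove if $s\le3j\ell$. Otherwise $t:=\ell/s<1/(3j)$, and \eqref{eq:key} gives
$$1+\frac{\rho_\xi(K,L)}s\le\frac{(1+t)^j}{(1-t)^{j-1}}\le\exp\Big(jt+\frac{(j-1)t}{1-t}\Big)\le e^{2jt}\le1+3jt.$$
The last step uses $e^x\le1+\frac32x$ on $[0,\frac23]$.
\end{proof}

\begin{proof}[Proof of Theorem C]
The lower bound in (i) is Lemma \ref{lem:min}. For the upper bound, use the chains $(K,K\vee L,L)$ and $(K,\{x\},[x,y],\{y\},L)$, where $x\in K$ and $y\in L$. The second has length $\phi(K)+\phi(L)$, because $\phi$ vanishes on segments when $j\ge2$.

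In (ii), every $\xi\in\E$ satisfies $\rho_\xi(K,L)\le2\xi(K\vee L)\le2\lambda^n\xi(K)$. Lemma \ref{lem:min} then gives $\rho_\xi(K,L)\le6n\lambda^n\ell_\xi(\mathbf K)$ for every chain $\mathbf K$ from $K$ to $L$. Integrate using \eqref{eq:int}, and take the infimum over $\mathbf K$.
\end{proof}

\section{Pairs at distance zero}\label{sec:null}

\subsection{Monotone valuations of degree two}

In this subsection, $Q\in\Val_2$ is any monotone valuation. For $f,g\in\F$ we write $Q(f,g)$ for its polarization, and $Q(f):=Q(f,f)$. By Lemma \ref{lem:pol}, $Q(f,h)\ge0$ whenever $h$ is a support function and $f\ge0$ on $\Sigma_Q$.

We begin with a locality property. It is known for mixed volumes; see \cite[Lemma 2.9]{XZ} and the references there.

\begin{lemma}\label{lem:local}
If $f,g\in\F$ are nonnegative and $fg=0$, then $Q(f,g)=0$. Consequently, for arbitrary $f,g\in\F$,
$$Q(\max\{f,g\})+Q(\min\{f,g\})=Q(f)+Q(g).$$
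\end{lemma}

\begin{proof}
Write $f-g=h_K-h_L$ and $P:=K\vee L$, so that $f=h_P-h_L$ and $g=h_P-h_K$. We have $(K+P)\cup(L+P)=2P$. Indeed, if $x\in K$, $y\in L$ and $0\le t\le\frac12$, then
$$2((1-t)x+ty)=x+((1-2t)x+2ty)\in K+P,$$
and the case $t\ge\frac12$ is symmetric. Convex sets $M,M'$ with convex union satisfy $(M\cup M')+(M\cap M')=M+M'$ \cite[Lemma 3.1.1]{Sch}. Hence $(K+P)\cap(L+P)=K+L$, and the valuation property reads
$$Q(2P)+Q(K+L)=Q(K+P)+Q(L+P).$$
Expanding gives $Q(h_P-h_L,h_P-h_K)=0$. For the second claim, the difference of the two sides is $2Q((f-g)_+,(g-f)_+)=0$.
\end{proof}

The next lemma is a version of the ground state inequality for Dirichlet forms. We prove it using only locality and positivity.

\begin{lemma}\label{lem:ground}
Let $h$ be a support function, let $\lambda>0$, and let $w\in\F$ satisfy $0\le w\le\lambda h$ on $\Sigma_Q$. Then
$$Q(w)\le\lambda Q(w,h)\le\lambda^2Q(h).$$
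\end{lemma}

\begin{proof}
The second inequality is positivity. For the first, we may take $\lambda=1$. Replacing $h$ by $h_+$ and $w$ by $\min\{w_+,h_+\}$, we may assume that $0\le w\le h$ everywhere. We must show that $Q(w,h-w)\ge0$.

Fix $N\ge1$, and for $0\le i<N$ put
$$e:=h/N,\qquad g_i:=w-ie,\qquad w_i:=\min\{(g_i)_+,e\},\qquad w_i':=e-w_i.$$
Then $w=\sum_iw_i$ and $h-w=\sum_iw_i'$. If $i<l$, then $w_lw_i'=0$ and $w_l\le w_i$. So Lemma \ref{lem:local} gives $Q(w_l,w_i')=0$ and
$$Q(w_i,w_l')=Q(e-w_i',e-w_l)=Q(e,w_i-w_l)\ge0.$$
It follows that $Q(w,h-w)\ge\sum_iQ(w_i,w_i')$.

Let $\tau_i:=(e-|g_i|)_+$, and note that $\sum_i\tau_i\le e$. The nonnegative function $(g_i)_+-w_i$ vanishes where $w_i'>0$. The nonnegative function $w_i'-\tau_i$ vanishes where $g_i>0$. Two applications of Lemma \ref{lem:local} give
$$Q(w_i,w_i')=Q((g_i)_+,w_i')=Q((g_i)_+,\tau_i).$$
Write $w=h_K-h_L$. Then
$$(g_i)_++h_L+h=\max\{h_K,h_L+ie\}+(N-i)e$$
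is a support function, so $Q((g_i)_+,\tau_i)\ge-Q(h_L+h,\tau_i)$. Summing over $i$, we obtain
$$Q(w,h-w)\ge-\frac1NQ(h_L+h,h),$$
and we let $N\to\infty$.
\end{proof}

We need two consequences. The first lets us replace a body by the ball.

\begin{lemma}\label{lem:dom}
Let $K\subseteq P$ be convex bodies, and put $f:=h_P-h_K$. If $Q(f,h_K)=0$, then $Q(f,1)=0$.
\end{lemma}

\begin{proof}
After a translation, $h:=h_K$ satisfies $\lambda h\ge1$ for some $\lambda>0$. For $t>0$, write $f+t=w+w'$ with $w:=\min\{f+t,t\lambda h\}$. Then $0\le w'\le f$, so $Q(w',h)=0$.

Since $w'$ is bounded by a multiple of $h$, Lemma \ref{lem:ground} gives $Q(w')\le0$. It also gives $Q(w)\le t^2\lambda^2Q(h)$. Moreover $(t\lambda h-w)w'=0$, so $Q(w,w')=t\lambda Q(h,w')=0$ by Lemma \ref{lem:local}. Thus
$$Q(f)+2tQ(f,1)+t^2Q(1)=Q(w+w')\le t^2\lambda^2Q(h).$$
Here $Q(f)=Q(f,h_P)\ge0$ and $Q(f,1)\ge0$. Dividing by $t$ and letting $t\to0$ proves the claim.
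\end{proof}

The second is a local form of Theorem C that does not require $Q\in\M$.

\begin{prop}\label{prop:two}
Let $\mathbf K=(K_0,\dots,K_N)$ be a chain from $K$ to $L$. Suppose that $h_{K_i}\ge\frac14(h_K+h_L)\ge0$ on $\Sigma_Q$ for all $i$. Then $\rho_Q(K,L)\le4\ell_Q(\mathbf K)$.
\end{prop}

\begin{proof}
Write $h_i:=h_{K_i}$, $a:=h_K$, $b:=h_L$ and $\ell:=\ell_Q(\mathbf K)$. Let $f_i:=\min\{h_0,\dots,h_i\}$ and $f:=f_N$. If $K_{i-1}\subseteq K_i$, then $f_i=f_{i-1}$. If $K_i\subseteq K_{i-1}$, then $0\le\max\{f_{i-1},h_i\}\le h_{i-1}$ on $\Sigma_Q$, and Lemmas \ref{lem:local} and \ref{lem:ground} give
$$Q(f_{i-1})-Q(f_i)=Q(\max\{f_{i-1},h_i\})-Q(h_i)\le Q(h_{i-1})-Q(h_i).$$
So $Q(a)-Q(f)$ is at most the total length of the descending steps. Reversing the chain, $Q(b)-Q(f)$ is at most that of the ascending steps. Put
$$x:=a-f\ge0,\qquad y:=b-f\ge0,\qquad J:=Q(x,a)+Q(y,b)\ge0,\qquad I:=-Q(x-y).$$
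The sum of our two bounds is
\begin{equation}\label{eq:J}
2J-Q(x)-Q(y)\le\ell.
\end{equation}

Since $a-b=x-y$, we have $Q(x+y,a+b)=2J+I$. By hypothesis, $x+y\le\frac12(a+b)$ on $\Sigma_Q$, so Lemma \ref{lem:ground} gives $Q(x+y)\le J+I/2$. The parallelogram identity and \eqref{eq:J} now yield
$$I=Q(x+y)-2Q(x)-2Q(y)\le I/2+2\ell-3J.$$
Hence $2J+I\le4\ell$.

Finally, let $c:=\max\{a,b\}$. By Lemma \ref{lem:local}, $Q(c-a,c-b)=0$. Therefore
\begin{align*}
\rho_Q(K,L)&=Q(c-a,c+a)+Q(c-b,c+b)\\
&=Q(|a-b|,a+b)\le Q(x+y,a+b)=2J+I\le4\ell.\qedhere
\end{align*}
\end{proof}

\subsection{Null pairs and the support of the first variation}

\begin{proof}[Proof of Theorem D]
We start with (i). If $h_K=h_L$ on $\Sigma_\phi$, then $\phi$ takes the same value at $K$, $L$ and $K\vee L$, so $\rho_\phi(K,L)=0$.

Conversely, suppose that $\rho_\phi(K,L)=0$. Put $P:=K\vee L$ and $f:=h_P-h_K$. Every $\phi_j$ is monotone, so for $j\ge1$ we have
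$$0=\phi_j(P)-\phi_j(K)=\sum_{i=0}^{j-1}\phi_j(f,P[i],K[j-1-i]).$$
All terms are nonnegative, and hence $\phi_j(f,K[j-1])=0$. Apply Lemma \ref{lem:dom} successively to the monotone valuations
$$Q=\phi_j(\cdot[2],K[j-2-i],B[i]),\qquad i=0,\dots,j-2.$$
This gives $\phi_j(f,B[j-1])=0$, that is, $f=0$ on $\Sigma_{\phi_j}$. So $h_L\le h_K$ on $\Sigma_\phi$, and equality follows by symmetry.

In particular, $\Sigma_\phi=S^{n-1}$ implies strict monotonicity on $\K^n_n$. If instead some unit vector $v$ lies outside $\Sigma_\phi$, then $\phi(B\vee\{(1+\epsilon)v\})=\phi(B)$ for small $\epsilon>0$. This completes (i).

For (ii), one direction follows from (i) and $D_\phi\le\rho_\phi$. Suppose then that $D_\phi(K,L)=0$, so that $D_{\phi_j}(K,L)=0$ for every $j$. If $j\ne2$, then $\phi_j\in\M$ by hypothesis and Proposition \ref{prop:known}. Theorem C(ii) gives $\rho_{\phi_j}(K,L)=0$, and so $h_K=h_L$ on $\Sigma_{\phi_j}$ by (i).

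It remains to treat $Q:=\phi_2$. Translate so that $rB\subseteq K$ for some $r>0$. Suppose, for a contradiction, that $\max_{\Sigma_Q}|h_L-h_K|>\epsilon$, where $0<\epsilon\le r/3$. Take chains from $K$ to $L$ whose $Q$-lengths tend to zero. Stop the $m$-th at the first set $L_m$ on its path with
\begin{equation}\label{eq:exit}
\max_{\Sigma_Q}|h_{L_m}-h_K|=\epsilon.
\end{equation}
Since $h_K-\epsilon\ge\frac14(2h_K+\epsilon)$, Proposition \ref{prop:two} applies to the stopped chains. Hence $\rho_Q(K,L_m)\to0$.

Let $E$ be the linear span of $\Sigma_Q$, and replace $L_m$ by $\pi_E(L_m)\vee\frac12K$, where $\pi_E$ denotes orthogonal projection. This does not change $h_{L_m}$ on $\Sigma_Q$, so it preserves both \eqref{eq:exit} and $\rho_Q(K,L_m)$. The new sets are uniformly bounded. Indeed, $\mu_Q$ has barycenter $0$, so $\conv\Sigma_Q$ is a neighborhood of $0$ in $E$. A subsequence therefore converges to a convex body $L'$ with $\rho_Q(K,L')=0$ and $\max_{\Sigma_Q}|h_{L'}-h_K|=\epsilon$. This contradicts (i).
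\end{proof}

\begin{example}
Let $\phi=\V(\cdot[j],C_1,\dots,C_{n-j})$. By Theorem D, $D_\phi$ is a metric on $\K^n_n$ exactly when the mixed area measure $S(B[j-1],C_1,\dots,C_{n-j};\cdot)$ has full support.

If $j<n$ and all the $C_i$ equal one convex body $C$, this means that the $(j-1)$-extreme normal vectors of $C$ are dense in $S^{n-1}$ \textup{\cite[Theorem 4.5.3]{Sch}}. The condition holds for every $C$ with $C^1$ boundary, with no assumption on symmetry or curvature.
\end{example}

\section{Characterization of metricity}\label{sec:metric}

\subsection{Lower-dimensional sets}

Lemma \ref{lem:min} gives no information when $\xi(K)=\xi(L)=0$. For instance, any two segments in the plane are at distance zero for area. In this situation we use chains that stay close to $K$, and we estimate the volume swept out by their projections.

\begin{lemma}\label{lem:john}
Let $\xi\in\E_j$. There are finitely many $j$-dimensional subspaces $H_i$ and weights $c_i>0$ such that $\psi:=\sum_ic_i\vol_j\circ\,\pi_{H_i}$ satisfies $\psi\le\xi\le n^{3n/2}\psi$.
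\end{lemma}

\begin{proof}
Let $C\in\K^n$. By John's theorem in $\aff C$, there is a sum $Z$ of $n$ possibly degenerate segments such that $C$ contains a translate of $Z$ and lies in a translate of $n^{3/2}Z$. Replace each $C_i$ in a mixed volume by such a set, and expand multilinearly. Each of the $n^{n-j}$ terms is a nonnegative multiple of a projection volume.

This proves the claim on a dense subset of $\E_j$, with a fixed number of terms. The weights are bounded, since $\psi(B)\le1$. We may therefore pass to the limit along a subsequence and discard the terms of weight zero.
\end{proof}

\begin{lemma}\label{lem:coarse}
Let $\xi\in\E_j$ and $\xi(K)=0$. Suppose that a chain from $K$ to $L$ has $\xi$-length $\ell$ and stays within distance $\epsilon$ of $K$. Then there is another chain from $K$ to $L$, also within distance $\epsilon$ of $K$, whose union is covered by finitely many sets $G_a\in\K^n$ with $\sum_a\xi(G_a)\le(6j+3)\ell$.
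\end{lemma}

\begin{proof}
Let the chain be $(K_0,\dots,K_N)$, and note that $\xi(K_i)\le\ell$ for all $i$. Define indices $0=i_0<\dots<i_q=N$ as follows. Given $i_a<N$, put $M_a:=K_{i_a}$. Let $i_{a+1}$ be the first $i>i_a$ for which $(K_{i_a},\dots,K_i)$ has length at least $\xi(M_a)/(3j)$. If there is no such $i$, put $i_{a+1}:=N$. Treating the last block separately, we get
$$\sum_{a<q}\xi(M_a)\le3j\ell+\ell.$$

For $a<q$, put $M_a':=K_{i_{a+1}-1}$ and $G_a:=M_a\vee M_a'$. Either $M_a'=M_a$, or these two sets are joined by a chain of length less than $\xi(M_a)/(3j)$. In both cases $\rho_\xi(M_a,M_a')\le\xi(M_a)$, by Lemma \ref{lem:min}. Hence $\xi(G_a)\le2\xi(M_a)$. The chain
$$(M_0,G_0,M_0',M_1,G_1,M_1',\dots,M_{q-1}',L)$$
is covered by $G_0,\dots,G_{q-1}$ and $G_q:=L$, and it has the required properties.
\end{proof}

\begin{lemma}\label{lem:flat}
Let $\xi\in\E_j$ and $\xi(K)=0$. Then $Z_\xi:=\{p\in\R^n:\xi(K\vee\{p\})=0\}$ is an affine subspace. Moreover, there is $\epsilon_\xi>0$ with the following property: if $K$ is joined to $L$ by chains of arbitrarily small $\xi$-length that stay within distance $\epsilon_\xi$ of $K$, then $L\subseteq Z_\xi$.
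\end{lemma}

\begin{proof}
Take $H_i$ and $c_i$ from Lemma \ref{lem:john}. Each $\pi_{H_i}K$ has dimension at most $j-1$, and adding a point raises the dimension by at most one. Therefore
$$Z_\xi=\bigcap_{i\,:\,\dim\pi_{H_i}K=j-1}\pi_{H_i}^{-1}(\aff\pi_{H_i}K),$$
where an empty intersection is $\R^n$. It suffices to treat each index $i$ in this intersection separately. Fix one, and write $\pi:=\pi_{H_i}$.

Choose Euclidean coordinates $(y,z)\in\R^{j-1}\times\R$ on $H_i$, and $r>0$, such that
$$\{|y|\le2r\}\times\{0\}\subseteq\pi K\subseteq\{z=0\}.$$
Put $U:=\{|y|<r\}$; when $j=1$, this is a single point of measure one. If $\dH(M,K)\le r$, then comparing support functions shows that $\pi M$ meets every vertical line over $U$.

Suppose that $K$ is joined to $L$ by a chain of length $\ell$ within distance $r$ of $K$. Let $S$ be the union of the projections of the members of the chain given by Lemma \ref{lem:coarse}. Over each $y\in U$, the fibers of consecutive members are nonempty nested intervals. The fiber of $S$ is therefore an interval, and it contains both $0$ and the fiber of $\pi L$. Hence
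$$\int_U\max\{|z|:(y,z)\in\pi L\}\,dy\le\vol_j(S)\le\frac{(6j+3)\ell}{c_i}.$$
If $\ell$ can be arbitrarily small, the integral vanishes. The upper boundary function of $\pi L$ is then a concave function that vanishes on the open set $U$, so it is nowhere positive. Likewise, the lower boundary function is nowhere negative. Thus $\pi L\subseteq\{z=0\}=\aff\pi K$.
\end{proof}

\subsection{Nondegeneracy and topology}

\begin{proof}[Proof of Theorem A]
We start with (i). The set of pairs $K\subsetneq L$ in $\K^n_k$ is closed under Minkowski convex combinations, so it is connected. If $D_\phi$ is a metric on $\K^n_k$, the continuous function $\phi(L)-\phi(K)$ has no zero on this set, and thus has constant sign. So $\phi$ or $-\phi$ is strictly monotone on $\K^n_k$. Since $D_{-\phi}=D_\phi$, we may assume that $\phi$ is monotone.

Fix $K\in\K^n_k$. For small $\epsilon>0$, the set $\{M:\dH(K,M)=\epsilon\}$ is a compact subset of $\K^n_k$. The continuous function $D_\phi(K,\cdot)$ has a positive minimum $c$ on it. By stopping chains, we see that $D_\phi(K,L)\ge c$ whenever $\dH(K,L)\ge\epsilon$. So $D_\phi$-convergence implies Hausdorff convergence. The converse is the continuity of $D_\phi$.

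For (ii), suppose that $K,L\in\K^n_k$ are distinct and $D_\phi(K,L)=0$. Choose chains $\mathbf K^m$ from $K$ to $L$ with $\sum_m\ell_\phi(\mathbf K^m)<\infty$. By \eqref{eq:int}, the set
$$\E':=\{\xi\in\E:\ell_\xi(\mathbf K^m)\to0\}$$
has full $\sigma$-measure. Let $Z$ be the intersection of the affine subspaces $Z_\xi$ over all $\xi\in\E'$ with $\xi(K)=0$. For dimension reasons, $Z=Z_{\xi_1}\cap\dots\cap Z_{\xi_q}$ for finitely many such valuations.

Choose $\epsilon>0$ smaller than $\dH(K,L)$ and than $\epsilon_{\xi_1},\dots,\epsilon_{\xi_q}$. Take it also small enough that every set within distance $\epsilon$ of $K$ lies in $\K^n_k$. Let $L'$ be given by Lemma \ref{lem:stop}. We claim that
$$\xi(K\vee\{p\})=\xi(K)\quad\text{for all }p\in L'\text{ and }\xi\in\E'.$$
If $\xi(K)=0$, this holds because $L'\subseteq Z$ by Lemma \ref{lem:flat}. If $\xi(K)>0$, then $\rho_\xi(K,L')=0$ by Lemma \ref{lem:min}, and so $\xi(K\vee L')=\xi(K)$. This proves the claim.

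Integrating against $\sigma$ gives $\phi(K\vee\{p\})=\phi(K)$, so $p\in K$ by strict monotonicity. Thus $L'\subseteq K$. Also $D_\phi(K,L')=0$, so $\phi(L')=\phi(K)$. Since $L'\in\K^n_k$, strict monotonicity gives $L'=K$. This contradicts $\dH(K,L')=\epsilon$.

Finally, in (iii) we have $\Sigma_\phi=S^{n-1}$ by Theorem D(i). Theorem D(ii) then shows that $D_\phi$ separates convex bodies.
\end{proof}

\begin{proof}[Proof of Corollary B]
Necessity is Theorem A(i). If $n\le3$, every monotone valuation lies in $\M$ by Proposition \ref{prop:known}, so Theorem A(ii) applies. If $n=k=4$, the range $3\le j\le n-2$ is empty, so Theorem A(iii) applies.
\end{proof}

We have not been able to remove the hypotheses on $\M$ altogether.

\begin{openq}
Is $D_\phi$ a metric on $\K^n_k$ for every $\phi\in\Val$ that is strictly monotone on $\K^n_k$?
\end{openq}

A counterexample with $k=n$ would need $n\ge5$ and a component $\phi_j\notin\M$ with $3\le j\le n-2$. One with $k<n$ would need $n\ge4$ and a component $\phi_j\notin\M$ with $2\le j\le n-2$.

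\section{Application to the distance function $d_G$}\label{sec:app}

\begin{proof}[Proof of Corollary E]
Let $\phi:=\vol(G+\cdot)=\sum_j\binom nj\V(\cdot[j],G[n-j])$, so that $d_G\le\rho_\phi\le2^nd_G$. For $K,L\subseteq G$ and $x\in K$, we have
$$(G+K)\vee(G+L)=G+(K\vee L)\subseteq2G\subseteq2(G+K)-2x.$$
Adding $G$ to each member of a chain gives a new chain, whose $\vol$-length is the $\phi$-length of the original. Theorem C(ii), applied to $\vol$ with $\lambda=2$, therefore gives
$$\rho_\phi(K,L)=\rho_{\vol}(G+K,G+L)\le6n2^nD_{\vol}(G+K,G+L)\le6n2^nD_\phi(K,L).$$
By the triangle inequality for $D_\phi$ and the bound $D_\phi\le\rho_\phi\le2^nd_G$, we conclude that
\[
d_G(K_0,K_N)\le6n2^n\sum_{i=1}^ND_\phi(K_{i-1},K_i)\le6n4^n\sum_{i=1}^Nd_G(K_{i-1},K_i).\qedhere
\]
\end{proof}

\end{document}
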